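\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bT}{\mathbb T}
\newcommand{\cO}{\mathscr O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
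\newcommand{\cW}{\mathcal W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Z}{\mathrm Z}
\newcommand{\ZGW}{\mathrm Z'_{\mathrm{GW}}}
\newcommand{\ZPT}{\mathrm Z_{\mathrm{PT}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}

\title{A closed formula for GW and PT under del Pezzo transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y\to\bar Y\rightsquigarrow X$ be a transition of projective threefolds which contracts a smooth del Pezzo surface $S$, of any degree. We give a closed formula for the descendent stable pair invariants and the all-genus Gromov--Witten invariants of $X$ as finite linear combinations of those of $Y$. The coefficients are the same rational functions of $y=-q=e^{iu}$ in both theories. They form a rank two instanton partition function, evaluated at $t_1=t_2=y$ and twisted by a root of $S$. The theorem of Lee, Wang and Wang, that the GW/PT correspondence passes from $Y$ to $X$, follows class by class and extends to odd insertions.
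\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{del Pezzo transition} $Y\searrow X$ of smooth projective threefolds consists of a crepant morphism $\phi\colon Y\to\bar Y$, which contracts a smooth del Pezzo surface $S$ to a point, and a smoothing $\fX\to\Delta$ of $\bar Y$ with general fiber $X$. Its degree is $d=K_S^2\in\{1,\dots,8\}$. Lee, Wang and Wang \cite{LWWb} proved that the descendent Gromov--Witten/Pandharipande--Thomas (GW/PT) correspondence for $Y$ implies the correspondence for $X$. Their insertions are even classes restricted from $\fX$, with no positive descendents of the identity.

The analogous theorem for conifold transitions \cite{LW25} comes with a formula, which goes back to Li and Ruan \cite{LR01}: remove the contribution of the exceptional curves and set their Novikov variables equal to $1$. For a del Pezzo transition this substitution gives infinite sums. In genus zero the invariants of $X$ can be recovered by analytic continuation and regularization \cite{LWWa}; see also \cite{Mi18}. In all genera, the triangular argument of \cite{LWWb} implicitly shows that some linear relation exists, but does not evaluate it. The general results on the primary correspondence \cite{Par23,MR26} and on rationality \cite{AJ26} concern one threefold or pair at a time.

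In this paper we evaluate the relation. Let $\Z$ be either $\ZGW$ or $\ZPT$, and put $y=e^{iu}$ or $y=-q$ accordingly. We prove in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:intro}
\Z(X\mid A)_\beta=\sum_{\tilde\beta+\gamma\sim\beta}y^{\alpha\cdot\gamma}\,D_\gamma(y)\,\Z(Y\mid A)_{\tilde\beta}.
\end{equation}
The sum is finite. It runs over curve classes $\tilde\beta$ of $Y$ and $\gamma$ of $S$ whose sum is a lift of $\beta$ with zero intersection with $S$. The class $\alpha$ is a root of $S$, and $A$ is any product of descendents of positive degree classes of $\fX$, even or odd. No positivity of $-K_Y$ is assumed.

The series $D_S=\sum D_\gamma v^\gamma$ depends only on $S$, and Theorem~\ref{thm:closed} gives it in closed form for every $d$. For $d\geq4$ it is, up to normalization, Nekrasov's $K$-theoretic partition function of rank two with $8-d$ flavors. For $d\leq3$ it is a quiver version of that function. It is well known that instanton sums compute the GW theory of $K_S$ on the locus $t_1t_2=1$. The transition is governed by the other diagonal, $t_1=t_2$.

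Since \eqref{eq:intro} has the same coefficients in both theories, it implies the theorem of \cite{LWWb} in a sharper form (Corollary~\ref{cor:GWPT}). The restriction on descendents of the identity is necessary for \eqref{eq:intro} (Remark~\ref{rmk:dilaton}). We do not treat singular exceptional divisors, or classes of $X$ which do not extend to $\fX$.

The proof has three steps. In \S\ref{sec:deg} we reduce to the local model, following the degeneration argument of \cite{LWWb}. In \S\ref{sec:formula} we define $D_S$ by an orthogonality condition. We factor the local model into flops and two conifold transitions, and deduce \eqref{eq:intro} from the two expansions of a geometric series. In \S\ref{sec:inst} we solve the orthogonality condition by showing that the residues of a product of two instanton sums cancel in pairs.

Several ideas come from earlier work. Blowing up a point and flopping a fiber is a device of \cite{LLW11}. Genus zero invariants of $\bP^3$ were expressed through those of a quadric, with weights depending on the root, in \cite{BG16}. Lemma~\ref{lem:res} is a form of Zamolodchikov's recursion \cite{Za84,Ya10,SB23}; we prove it because we need arbitrary tautological insertions. That recursion was applied to products of instanton sums in \cite{BBRT16}. Trading two flavors for a rank one quiver node is suggested by \cite{HKN14,HO17}.

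%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Double Point Degenerations}\label{sec:deg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Del Pezzo Transitions}\label{ss:setup}

Fix a del Pezzo transition $Y\searrow X$ of degree $d$, and let $p=\phi(S)$. The normal bundle of $S$ in $Y$ is $K_S$. As in \cite{LWWb}, we use the semistable model of \cite[Proposition~1.10 and \S4.1]{LWWa}. It is a projective family $\cX\to\Delta$ with smooth total space, obtained from $\fX$ by a base change and a weighted blow-up at $p$, and it gives a double point degeneration
\begin{equation}\label{eq:ss}
X\rightsquigarrow Y\cup_S X_d .
\end{equation}
Here $X_d$ is a smooth del Pezzo threefold of degree $d$ with $-K_{X_d}=2S$, and $\cX\to\fX$ maps $X_d$ to $p$. The existence of this model is all that we use about the smoothing, and it may be taken as part of the definition. For $d=6$ there are two threefolds: the flag variety $X_{6\I}\subset\bP^2\times\bP^2$ and $X_{6\II}=(\bP^1)^3$. Also $X_7=\Bl_\pt\bP^3$ and $X_8=\bP^3$.

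We write $j\colon S\to X_d$ for the inclusion and $\deg\gamma=-K_S\cdot\gamma$ for $\gamma\in H_2(S,\bZ)$. A \emph{line} on $S$ is a $(-1)$-curve. The zero class counts as effective.

\begin{definition}\label{def:root}
For $d\leq7$ choose a birational morphism $S\to S_0$ as follows. If $d\le5$, take any such morphism to $S_0=\bP^2$. If $d=6$ or $7$, restrict to $S$ a $\bP^1$-bundle projection $X_d\to S_0$, where $S_0=\bP^1\times\bP^1$ for $X_{6\II}$ and $S_0=\bP^2$ otherwise. Let $e_1,e_2$ be two of the contracted lines, and put $\alpha=e_1-e_2$. For $d=8$ put $\alpha=h_1-h_2$, where $h_1,h_2$ are the rulings of $S=\bP^1\times\bP^1$. We call $\alpha$ a \emph{vanishing root}.
\end{definition}

In all cases $\alpha^2=-2$ and $j_*\alpha=0$. A curve class of $X_d$ is determined by its intersection with $S$ if $d\leq5$. For $d=6,7$ it is determined by this number and its image in $H_2(S_0,\bZ)$.

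The map $H_2(X,\bZ)\to H_2(\cX,\bZ)$ is injective. Indeed, $X\to Y\cup_SX_d$ collapses a circle bundle onto $S$, so by excision and the Thom isomorphism the kernel is a quotient of $H_1(S,\bZ)=0$. For classes $\beta,\tilde\beta,\gamma$ of $X,Y,S$ we write
\[
\tilde\beta+\gamma\sim\beta
\]
if the two sides agree in $H_2(\cX,\bZ)$. Intersecting with the divisor $X_d$ shows that this forces $S\cdot\tilde\beta=\deg\gamma$. For fixed $\beta$ there are finitely many effective solutions $(\tilde\beta,\gamma)$, because $k\phi^*h-S$ is ample when $h$ is ample and $k\gg0$.

\begin{definition}
An insertion $A$ is \emph{admissible} if it is a product of factors $\tau_0(1)$ and factors $\tau_k(\delta)$ with $k\geq0$ and $\delta\in H^{>0}(\fX,\bQ)=H^{>0}(\bar Y,\bQ)$. We use the same letter for its pullbacks to $X$ and $Y$.
\end{definition}

\subsection{Reduction to Local Series}

Our partition functions $\ZGW$ and $\ZPT$, absolute and relative, are those of \cite{PP17,LWWb}. Thus $\ZGW$ counts possibly disconnected maps with no contracted connected component, with weight $u^{2g-2}$, and $\ZPT$ counts stable pairs with weight $q^\chi$. The letter $\Z$ stands for either one. We put $c_\beta=c_1(M)\cdot\beta$ and
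\[
\Z(M\mid A)=\sum\nolimits_\beta\Z(M\mid A)_\beta\,v^\beta .
\]
The term $\beta=0$ is $1$ if $A$ is empty and $0$ otherwise. We abbreviate $\tau_0(\pt)^\rho$ to $\pt^\rho$.

Let $M\rightsquigarrow M_0\cup_BM_\infty$ be a double point degeneration. Suppose that the classes in $A$ extend to the total space and vanish on $M_\infty$. The degeneration formulas \cite{Li02,LW15,PP17} read
\begin{equation}\label{eq:degen}
\Z(M\mid A)=\sum_{\beta_0,\beta_\infty,\eta}g_\eta\,\Z(M_0/B\mid A\mid\eta^\vee)_{\beta_0}\,\Z(M_\infty/B\mid\varnothing\mid\eta)_{\beta_\infty}\,v^{\beta_0+\beta_\infty}.
\end{equation}
Curve classes are taken in the total space, and $\eta$ runs over cohomology weighted partitions of $B\cdot\beta_0=B\cdot\beta_\infty$. The factor $g_\eta$ depends only on $\eta$ and on the theory.

\begin{lemma}\label{lem:dim}
Let $\rho=B\cdot\beta_\infty$ and assume $c_{\beta_\infty}\geq2\rho$. Then $\Z(M_\infty/B\mid\varnothing\mid\eta)_{\beta_\infty}=0$ unless $c_{\beta_\infty}=2\rho$ and $\eta=(1,\pt)^\rho$.
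\end{lemma}

\begin{proof}
For stable pairs the virtual dimension is $c_{\beta_\infty}$, and $\eta$ is a class on $\Hilb(B,\rho)$, which has dimension $2\rho$. For stable maps the virtual dimension is $c_{\beta_\infty}-\rho+\ell(\eta)$, and $\eta$ imposes at most $2\ell(\eta)\leq\rho+\ell(\eta)$ conditions.
\end{proof}

For any del Pezzo surface $S$, let $Y_S=\bP_S(K_S\oplus\cO)$. We identify $S$ with the section whose normal bundle is $K_S$. Let $H$ be the opposite section and $\ff$ the fiber class. Then $-K_{Y_S}=2H$ is nef, and
\[
H\cdot(\gamma+\rho\ff)=\rho,\qquad S\cdot(\gamma+\rho\ff)=\rho-\deg\gamma .
\]
For $\rho\geq0$ define
\[
W_\rho=\sum_\gamma\Z\bigl(Y_S/H\mid\varnothing\mid(1,\pt)^\rho\bigr)_{\gamma+\rho\ff}\,v^\gamma,\qquad
V_\rho=\sum_{S\cdot\beta=\rho}\Z\bigl(X_d/S\mid\varnothing\mid(1,\pt)^\rho\bigr)_\beta\,v^\beta .
\]

\begin{lemma}\label{lem:span}
Let $M$ be a smooth projective threefold containing $S$ with normal bundle $K_S$. Let $A$ be a product of descendents of classes which vanish on $S$. There are scalars $R_\beta$, indexed by the effective classes of $M$ with $S\cdot\beta\geq0$, such that:
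\begin{enumerate}
\item $\Z(M\mid A)=\sum R_\beta v^\beta W_{S\cdot\beta}$.
\item If $M'\rightsquigarrow M\cup_SX_d$ is a double point degeneration, and the classes in $A$ extend to the total space and vanish on $X_d$, then $\Z(M'\mid A)=\sum R_\beta v^\beta V_{S\cdot\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:degen} to the deformation to the normal cone $M\rightsquigarrow M\cup_{S=H}Y_S$, and to the given degeneration. In both cases $c_{\beta_\infty}=2\rho$. By Lemma~\ref{lem:dim} we may take $R_\beta=g_{(1,\pt)^\rho}\Z(M/S\mid A\mid(1,1)^\rho)_\beta$ with $\rho=S\cdot\beta$.
\end{proof}

The same count gives the known blow-up formula (cf.~\cite{Hu00}).

\begin{lemma}\label{lem:blow}
Let $\pi\colon M^+\to M$ be the blow-up of a point, with exceptional plane $B$. Then $\Z(M^+\mid\pt^r)_\beta$ vanishes if $B\cdot\beta<0$, and equals $\Z(M\mid\pt^r)_{\pi_*\beta}$ if $B\cdot\beta=0$.
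\end{lemma}

\begin{proof}
In $M^+\rightsquigarrow M^+\cup_B\Bl_\pt\bP^3$ we have $c_{\beta_\infty}=4\rho-2B\cdot\beta$. By Lemma~\ref{lem:dim}, nothing contributes if $B\cdot\beta<0$, and only $\beta_\infty=0$ contributes if $B\cdot\beta=0$. In $M\rightsquigarrow M^+\cup_B\bP^3$ we have $c_{\beta_\infty}=4\rho$, so again only $\beta_\infty=0$ contributes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum: The Transition Formula}\label{sec:formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Dual Series}

Pardon \cite[Theorem~1.6]{Par23} proved that if $-K_M$ is nef and $A$ is primary, then $\ZPT(M\mid A)_\beta$ is rational in $q$ and
\[
(-q)^{-c_\beta/2}\ZPT(M\mid A)_\beta=(-iu)^{c_\beta}\ZGW(M\mid A)_\beta\qquad(y=-q=e^{iu}).
\]
Denote the common value by $\bar\Z(M\mid A)_\beta$. Applying this to $Y_S$ and $X_d$, we obtain series with coefficients in $\bQ(y)$,
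\[
L_\rho=\sum_\gamma\bar\Z(Y_S\mid\pt^\rho)_{\gamma+\rho\ff}\,v^\gamma,\qquad
J_\rho=\sum_{S\cdot\beta=\rho}\bar\Z(X_d\mid\pt^\rho)_\beta\,v^\beta .
\]
The series $L_\rho$ is supported on effective classes of $S$. Its constant term is nonzero: in class $\rho\ff$, the coefficient of $u^{-2\rho}$ in $\ZGW$ counts the $\rho$ fibers through the points and equals $1$.

We grade series by $\deg v^\gamma=\deg\gamma$, and write $[F]_n$ for the part of $F$ of degree $n$.

\begin{definition}\label{def:D}
The \emph{dual series} $D_S=\sum_{\gamma\text{ effective}}D_\gamma(y)v^\gamma$ is defined by $D_0=1$ and
\begin{equation}\label{eq:D}
[D_SL_\rho]_{\rho+1}=0\qquad\text{for all }\rho\geq0.
\end{equation}
We put $D_S^\alpha=\sum y^{\alpha\cdot\gamma}D_\gamma v^\gamma$.
\end{definition}

Equation \eqref{eq:D} expresses $[D_S]_{\rho+1}$ through the parts of lower degree. So $D_S$ exists, is unique, and has coefficients in $\bQ(y)$.

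In \S\ref{ss:flop} and \S\ref{ss:con} we prove identities between these rational functions by computing in GW theory. Let $F_\rho$ be the generating series of connected invariants in nonzero classes with $\rho$ point insertions, so that
\begin{equation}\label{eq:conn}
\sum_{\rho\geq0}\ZGW(M\mid\pt^\rho)\frac{t^\rho}{\rho!}=\exp\sum_{\rho\geq0}F_\rho\frac{t^\rho}{\rho!}.
\end{equation}
The covers of a $(-1,-1)$-curve with Novikov variable $\xi$ contribute $\log C(\xi)$ to $F_0$, where
\[
C(\xi)=\exp\sum_{k\geq1}\frac{\xi^k}{k(2-y^k-y^{-k})}.
\]
We will use the elementary identity
\begin{equation}\label{eq:key}
\frac{C(\xi)^2}{C(y\xi)\,C(y^{-1}\xi)}=\frac1{1-\xi}.
\end{equation}

We also use two theorems of Li and Ruan \cite[Theorems A and B]{LR01} on smooth projective threefolds; see \cite{LY05} for algebraic proofs.
\begin{itemize}
\item A flop of $(-1,-1)$-curves preserves each $F_\rho$, apart from the covers of these curves.
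\item Under a conifold transition, the coefficient of $F_\rho$ in a nonzero class of the smoothing is the finite sum of the coefficients in its preimages on the small resolution.
\end{itemize}

\subsection{Flops}\label{ss:flop}

Let $S\to S'$ contract disjoint lines $e_1,\dots,e_n$. Objects attached to $S'$ carry a prime. We identify $H_2(S',\bZ)$ with the orthogonal complement of the $e_i$, and put $\xi_i=v^{-e_i}$, which has degree $-1$. Let $\cR$ be the ring of formal series in the monomials $v^{\gamma'}\xi^a$, with $\gamma'$ effective on $S'$ and $a\in\bZ_{\geq0}^n$. The \emph{order} of such a monomial is $\deg\gamma'+\sum a_i$. Put
\[
L_\rho^\flat=L_\rho\prod_iC(\xi_i^{-1})^{-1},\qquad D^\flat=D_S\prod_iC(\xi_i^{-1}).
\]
The nonconstant terms of these series have positive degree, and
\begin{equation}\label{eq:Dflat}
[D^\flat L_\rho^\flat]_{\rho+1}=0\qquad(\rho\geq0).
\end{equation}

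\begin{proposition}\label{prop:flop}
\leavevmode
\begin{enumerate}
\item The series $L^\flat_\rho$ and $D^\flat$ lie in $\cR$. The coefficient of each $v^{\gamma'}$ in them is a polynomial in the $\xi_i$. At $\xi=0$ they become $L'_\rho$ and $D_{S'}$.
\item $L_\rho^\flat\prod_iC(\xi_i)=\sum_{\sigma\geq0}b_{\rho\sigma}W'_\sigma$, where $b_{\rho\sigma}\in\cR$ is homogeneous of degree $\rho-\sigma$.
\item The series $\Theta=D^\flat\prod_iC(\xi_i)^{-1}\in\cR$ satisfies $[\Theta W'_\sigma]_{\sigma+1}=0$ for all $\sigma\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M^+$ be the blow-up of $Y_{S'}$ at the $n$ points of $H'$ which lie over the centers of $S\to S'$. The proper transforms $e_i^+$ of the fibers through these points are $(-1,-1)$-curves, and their flop is $Y_S$. The class $e_i^+$ corresponds to $-e_i$. By flop invariance and \eqref{eq:conn},
\begin{equation}\label{eq:flop}
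L_\rho^\flat\prod_iC(\xi_i)=(-iu)^{2\rho}\sum_{\gamma',a}\ZGW(M^+\mid\pt^\rho)_{\gamma'+\sum a_ie_i^++\rho\ff}\;v^{\gamma'}\xi^a .
\end{equation}

(1) In \eqref{eq:flop} the class $\gamma'$ is effective, and $a_i$ is the intersection number with the $i$-th exceptional plane. Lemma~\ref{lem:blow} gives $L^\flat_\rho\in\cR$ and $L_\rho^\flat|_{\xi=0}=L'_\rho$. The recursion \eqref{eq:Dflat} gives the same statements for $D^\flat$. Polynomiality holds because all terms have degree $\deg\gamma'-\sum a_i\geq0$.

(2) Apply Lemma~\ref{lem:span}(1) to $S'\subset M^+$. This gives the expansion, except that $b_{\rho\sigma}$ might involve negative powers of the $\xi_i$. The case $n=0$ shows that $W'_\sigma$ has nonzero constant term, as $L'_\sigma$ has. Suppose that $v^{\gamma'}\xi^a$ occurs in some $b_{\rho\sigma}$, with some $a_i<0$. For this $\rho$ and $a$, choose $\deg\gamma'$ minimal. The $W'_\sigma$ do not involve $\xi$, so this monomial occurs in \eqref{eq:flop}, which contradicts (1).

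(3) Put $\epsilon_\sigma=[\Theta W'_\sigma]_{\sigma+1}$. By (2) and \eqref{eq:Dflat}, $\sum_\sigma b_{\rho\sigma}\epsilon_\sigma=0$ for every $\rho$. The constant term of $b_{\rho\sigma}$ is zero for $\sigma\neq\rho$, by degree, and nonzero for $\sigma=\rho$. If the $\epsilon_\sigma$ are not all zero, choose $\rho$ such that $\epsilon_\rho$ has the least order. Its lowest terms cannot cancel in this equation.
\end{proof}

\subsection{Conifold Transitions}\label{ss:con}

Now take $n=2$ and $\alpha=e_1-e_2$. Write $F|_1$ for the specialization $\xi_1=\xi_2=1$. It is defined on $L_\rho^\flat$ and $D^\flat$ by Proposition~\ref{prop:flop}(1), hence also on $L_\rho/L_0=L^\flat_\rho/L^\flat_0$.

\begin{proposition}\label{prop:higgs}
For every $\rho\geq0$ we have $[D_S^\alpha L_\rho]_\rho\big|_1=(L_\rho/L_0)\big|_1$.
\end{proposition}

\begin{proof}
Twisting by $y^{\alpha\cdot\gamma}$ is the substitution $(\xi_1,\xi_2)\mapsto(y\xi_1,y^{-1}\xi_2)$. Set $\xi_1=\xi_2=\xi$ and
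\[
G=D^\flat(y\xi,y^{-1}\xi)\,L_\rho^\flat(\xi,\xi).
\]
The coefficient of each $v^{\gamma'}$ in $G$ is a polynomial in $\xi$. By \eqref{eq:key} in the variable $\xi^{-1}$, we have $D^\alpha_SL_\rho=G\sum_{k\geq0}\xi^{-k}$. Therefore
\begin{equation}\label{eq:low}
[D_S^\alpha L_\rho]_\rho=\sum_{k\geq0}\xi^{-k}[G]_{\rho-k}.
\end{equation}

The substitution preserves degrees and does not affect $W'_\sigma$. So $\Theta(y\xi,y^{-1}\xi)$ still satisfies Proposition~\ref{prop:flop}(3). By Proposition~\ref{prop:flop}(2), and by \eqref{eq:key} in the variable $\xi$,
\begin{equation}\label{eq:high}
0=\bigl[\Theta(y\xi,y^{-1}\xi)\,L^\flat_\rho(\xi,\xi)\,C(\xi)^2\bigr]_{\rho+1}=\sum_{k\geq0}\xi^k[G]_{\rho+1+k}.
\end{equation}
Add \eqref{eq:low} and \eqref{eq:high}, and put $\xi=1$. This gives
\[
[D_S^\alpha L_\rho]_\rho\big|_1=G|_1=D^\flat(y,y^{-1})\,L_\rho^\flat\big|_1 .
\]
For $\rho=0$ the left side is $1$. Hence $D^\flat(y,y^{-1})$ is the inverse of $L_0^\flat|_1$.
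\end{proof}

\begin{proposition}\label{prop:local}
Let $S\subset X_d$ be as in \S\ref{ss:setup} and let $\alpha$ be a vanishing root. Then
\[
j_*[D_S^\alpha L_\rho]_\rho=J_\rho\qquad\text{for all }\rho\geq0.
\]
\end{proposition}

\begin{proof}
Suppose first that $d\leq7$. Let $e_1,\dots,e_m$ be the lines contracted by $S\to S_0$, and let $\hat S$ be obtained from $S$ by contracting $e_3,\dots,e_m$. We connect $Y_S$ to $X_d$ in three steps.

(a) Flop $e_3,\dots,e_m$. As above, the result is the blow-up of $Y_{\hat S}$ at $m-2$ points of its section $H$.

(b) The two centers of $\hat S\to S_0$ are the transverse intersection of sections $s_1,s_2$ of line bundles with $\cL_1\otimes\cL_2=K_{S_0}^{-1}$. Take $\cO(1),\cO(2)$ on $\bP^2$, and $\cO(1,1)$ twice on $\bP^1\times\bP^1$. In the bundle of lines in $\cO\oplus\cL_1K_{S_0}\oplus\cL_2K_{S_0}$, with coordinates $x_0,x_1,x_2$, consider the family
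\[
s_1x_2-s_2x_1=t\,x_0 .
\]
Its total space is smooth. The central fiber has two nodes, and $Y_{\hat S}$ is its small resolution with exceptional curves $e_1,e_2$. For $t\neq0$ we can eliminate $x_0$, so the fiber is $\bP(\cL_1\oplus\cL_2)$, which is $X_7$ or $X_{6\II}$. The divisor $H=\{x_0=0\}$ does not depend on $t$, so we can blow up the $m-2$ points in the whole family. This gives a conifold transition along $e_1,e_2$. It ends at $X_d$ in the cases $7$ and $6\II$. In the other cases it ends at a blow-up of $\bP^3$ at $8-d$ points.

(c) In those other cases, deform the points to general position. The anticanonical morphism then contracts exactly the lines through two of the points and the twisted cubics through six of them. These are disjoint $(-1,-1)$-curves, and the image is a nodal del Pezzo threefold of degree $d$ \cite[\S7]{Pr13}. It is smoothable \cite{Na97}. For $d\leq5$ the smoothing is deformation equivalent to $X_d$, by the classification of del Pezzo threefolds. For $d=6$ the projections from the two points embed the nodal threefold in $\bP^2\times\bP^2$ as a divisor of bidegree $(1,1)$, which smooths to $X_{6\I}$.

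Each step preserves the anticanonical degree of a curve class. For $d=6,7$ it also preserves the image in $H_2(S_0,\bZ)$. So the class $\gamma+\rho\ff$ goes to the class of $X_d$ with $S$-degree $\rho$ and, for $d=6,7$, with the same image in $S_0$ as $\gamma$. If $\deg\gamma=\rho$, this class is $j_*\gamma$.

By the theorems of Li and Ruan, the series $F_\rho$ of $Y_S$ with $\rho\geq1$ push forward to those of $X_d$. The threefold $X_d$ is Fano, so its $F_0$ vanishes. By \eqref{eq:conn}, $(L_\rho/L_0)|_1$ pushes forward to $J_\rho$. Proposition~\ref{prop:higgs} now proves the case $d\leq7$.

For $d=8$, blow up a point of the quadric $S\subset\bP^3$. This gives a surface of degree $7$ in $X_7$, with exceptional line $e$ and vanishing root $(h_1-e)-(h_2-e)=\alpha$. Since $\alpha\cdot e=0$, the identity for $d=7$ is unchanged if $D$ and $L_\rho$ are replaced by $D^\flat$ and $L^\flat_\rho$, formed with respect to $e$. Keep only the classes which have zero intersection with the exceptional plane of $X_7$. By Proposition~\ref{prop:flop}(1) and Lemma~\ref{lem:blow}, the result is the identity for $d=8$.
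\end{proof}

\subsection{Correspondence}

We return to the global transition and to both theories.

\begin{theorem}\label{thm:main}
Let $Y\searrow X$ be a del Pezzo transition with exceptional divisor $S$, let $\alpha$ be a vanishing root, and let $A$ be admissible. Let $(\Z,y)$ be $(\ZGW,e^{iu})$ or $(\ZPT,-q)$. For every nonzero $\beta\in H_2(X,\bZ)$,
\[
\Z(X\mid A)_\beta=\sum_{\tilde\beta+\gamma\sim\beta}y^{\alpha\cdot\gamma}\,D_\gamma(y)\,\Z(Y\mid A)_{\tilde\beta}.
\]
The sum is finite, and the rational functions $D_\gamma$ are given by Theorem~\ref{thm:closed}.
\end{theorem}

\begin{proof}
For stable pairs $\tau_0(1)=0$. For stable maps the string equation removes $\tau_0(1)$ in the same way on $X$ and on $Y$. So we may assume that all classes in $A$ have positive degree. They then vanish on $S$ and on $X_d$.

We claim that
\begin{equation}\label{eq:cap}
j_*[D_S^\alpha W_\rho]_\rho=V_\rho\qquad(\rho\geq0).
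\end{equation}
Apply Lemma~\ref{lem:span} to $M=Y_S$ and the insertion $\pt^\rho$. For part (2) use the deformation to the normal cone $X_d\rightsquigarrow Y_S\cup_SX_d$, with the points specialized into $Y_S$. Proposition~\ref{prop:local} is an identity of rational functions of $y$, so it holds in both theories. It becomes
\[
\sum_\gamma R_{\gamma+\rho\ff}\,v^{j_*\gamma}\Bigl(j_*[D^\alpha_SW_{\rho-\deg\gamma}]_{\rho-\deg\gamma}-V_{\rho-\deg\gamma}\Bigr)=0 .
\]
Here $R_{\rho\ff}\neq0$, because $L_\rho$ has nonzero constant term. Thus \eqref{eq:cap} follows by induction on $\rho$.

Now apply Lemma~\ref{lem:span} to $Y$ and \eqref{eq:ss}. By part (1), the terms of $D_S^\alpha\cdot\Z(Y\mid A)$ whose class has zero intersection with $S$ add up to
\[
\sum_{\beta_0}R_{\beta_0}v^{\beta_0}\,[D_S^\alpha W_{S\cdot\beta_0}]_{S\cdot\beta_0}.
\]
By \eqref{eq:cap} and part (2), this equals $\Z(X\mid A)$ when classes are taken in $H_2(\cX,\bZ)$. Since $H_2(X,\bZ)$ injects into this group, we can take the coefficient of $v^\beta$.
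\end{proof}

Let $A\mapsto\overline A$ be the descendent transformation of Pandharipande and Pixton \cite[\S0.4]{PP17}. Their conjecture for $(M,A,\beta)$ asserts that $\ZPT(M\mid A)_\beta$ is rational in $q$ and that
\begin{equation}\label{eq:GWPT}
(-q)^{-c_\beta/2}\ZPT(M\mid A)_\beta=(-iu)^{c_\beta}\ZGW(M\mid\overline A)_\beta\qquad(-q=e^{iu}).
\end{equation}

\begin{corollary}\label{cor:GWPT}
Let $A$ be admissible, possibly with odd classes, and let $\beta\neq0$. If $\ZPT(Y\mid A)_{\tilde\beta}$ is rational for the finitely many $\tilde\beta$ in Theorem~\ref{thm:main}, then so is $\ZPT(X\mid A)_\beta$. If \eqref{eq:GWPT} also holds for these $(Y,A,\tilde\beta)$, then it holds for $(X,A,\beta)$.
\end{corollary}

\begin{proof}
We have $c_{\tilde\beta}=c_\beta$. So it suffices to show that $\overline A$ is the same combination of admissible insertions on $X$ and on $Y$. Let $Y^\circ$ be the complement in $\bar Y$ of a small closed ball around $p$. By Ehresmann's theorem $Y^\circ$ is also an open subset of $X$, and $T_X$ and $T_Y$ have the same Chern classes on it. We have $H^{>0}(\bar Y)=H_c^*(Y^\circ)$, and the pullbacks to $X$ and $Y$ are the extensions by zero.

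The transformation groups the factors of $A$ into blocks. In each block it multiplies the classes by one another and by Chern classes, pushes the product forward along a small diagonal, and takes the K\"unneth decomposition. If the block contains a class of positive degree, all of this takes place in $H^*_c(Y^\circ)$ and its tensor powers. A block made only of factors $\tau_0(1)$ contributes $\tau_0(1)$ or zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Instantons: The Closed Formula}\label{sec:inst}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Instanton Sums}

Let $\bF=\bQ(t_1^{1/2},t_2^{1/2})$, $\kappa=t_1t_2$ and $P=(1-t_1)(1-t_2)$. The operation $\psi^r$ raises every variable to the $r$-th power. Put $A^\vee=\psi^{-1}A$ and $\Exp A=\exp\sum_{r\geq1}\psi^rA/r$. For an integral combination of monomials we have $\Exp\sum n_ia_i=\prod(1-a_i)^{-n_i}$, and we put $\det\sum n_ia_i=\prod a_i^{n_i}$.

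Index the boxes of a partition $\nu$ by row $i\geq0$ and column $j\geq0$, and set
\[
B_\nu=\sum_{(i,j)\in\nu}t_1^it_2^j,\qquad I_\nu=1-PB_\nu,\qquad
N_{\nu,\nu'}=\frac{1-I_\nu^\vee I_{\nu'}}P=B_{\nu'}+\kappa^{-1}B_\nu^\vee I_{\nu'} .
\]
The character $N_{\nu,\nu'}$ is a sum of $|\nu|+|\nu'|$ monomials \cite[Theorem~2.11]{NY05}. For a pair of partitions $\lambda=(\lambda^1,\lambda^2)$ set
\[
U_\lambda=w_1I_{\lambda^1}+w_2I_{\lambda^2},\qquad T_\lambda=\sum_{a,b=1}^2\frac{w_b}{w_a}N_{\lambda^a,\lambda^b}.
\]
A \emph{tautological polynomial} $f$ is a polynomial over $\bF$ in the symbols $\psi^rU$, $r\in\bZ\setminus\{0\}$. Define
\begin{gather*}
Z_k(f;w_1,w_2)=\kappa^k\sum_{|\lambda^1|+|\lambda^2|=k}\Exp(T_\lambda^\vee)\,f(U_\lambda),\qquad
Z(f;Q)=\sum_{k\geq0}z^kZ_k(f;Q,Q^{-1}),\\
\langle f\rangle=\Exp\Bigl(-\frac{(1+\kappa)Q^2}P\Bigr)Z(f;Q).
\end{gather*}
The last expression is expanded at $Q=0$. We extend $\langle\,\cdot\,\rangle$ termwise to power series in auxiliary variables.

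The insertions that we need are the rank one sums
\begin{align*}
\Gamma(A,s)&=\sum_\nu(-\kappa s)^{|\nu|}\det B_\nu\,\Exp\bigl(N_{\nu,\nu}^\vee+\kappa^{1/2}AI_\nu^\vee/P\bigr),\\
\bar\Gamma(A,s)&=\sum_\nu(-s/\kappa)^{|\nu|}\det B^\vee_\nu\,\Exp\bigl(N_{\nu,\nu}+\kappa^{1/2}AI_\nu/P\bigr).
\end{align*}
At $s=0$ both equal $\Exp(\kappa^{1/2}A/P)$, the factor of a single flavor. Take variables $\mu_c,s_c$ for $1\leq c\leq4$, put $\xi_c=\mu_c/Q$, and define
\[
\Pi=\Exp\Bigl(\frac{\kappa^{1/2}}P\sum_c(1+s_c)\xi_c\Bigr),
\]
\begin{equation}\label{eq:G}
\cG=\Pi^{-1}\,\bigl\langle\Gamma(\mu_1U,s_1)\,\Gamma(\mu_2U,s_2)\,\bar\Gamma(\mu_3U^\vee,s_3)\,\bar\Gamma(\mu_4U^\vee,s_4)\bigr\rangle .
\end{equation}
Exactly $k$ weights of $T^\vee_\lambda$ contain $Q^{-2}$, so $\Exp(T_\lambda^\vee)\in Q^{2k}\bF[[Q^2]]$. Hence $\cG$ is a power series in $Q^2$, $zQ^2$, $\xi_c$ and $s_c$. The \emph{degree} of a monomial in $Q,z,\mu_c,s_c$ is its exponent of $Q$. The series $[\cG]_0$ has constant term $1$.

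\begin{theorem}\label{thm:closed}
Write the del Pezzo surface $S$ as the blow-up of $\bP^1\times\bP^1$ at $n=8-d$ points, with exceptional lines $e_1,\dots,e_n$ (unrelated to the choice of $\alpha$). In \eqref{eq:G} put $\xi_c=0$ if $c>n$ and $s_c=0$ if $c+4>n$. Identify the other variables by
\[
Q^2=v^{h_1},\qquad zQ^2=v^{h_2},\qquad\xi_c=v^{-e_c},\qquad s_c=v^{e_c-e_{c+4}} .
\]
Then the coefficients of $\cG/[\cG]_0$ are regular along $t_1^{1/2}=t_2^{1/2}$, and
\[
D_S=\prod_{i=1}^nC(v^{e_i})^{-1}\cdot\frac{\cG}{[\cG]_0}\bigg|_{t_1=t_2=\kappa^{1/2}=y}.
\]
\end{theorem}

The identification of variables respects degrees. The proof needs an orthogonality relation, a bound on degrees, and one computation of GW invariants.

\subsection{Residues}

Put $\{a\}=a^{-1/2}-a^{1/2}$, and for $m,n>0$ put
\[
R_{m,n}(t_1,t_2)=\prod_{\substack{-m<i\leq m,\ -n<j\leq n\\(i,j)\neq(0,0)}}\{t_1^it_2^j\}^{-1}.
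\]

\begin{lemma}\label{lem:res}
Let $m,n\in\bZ$ and $\zeta=t_1^mt_2^nw_2/w_1$. If $mn\leq0$, then $Z_k(f;w_1,w_2)$ is regular along $\zeta=1$. If $m,n>0$, the pole is at most simple, and
\[
(1-\zeta)Z_k(f;w_1,w_2)\big|_{\zeta=1}=R_{m,n}(t_1,t_2)\,Z_{k-mn}(f;t_1^mw_2,t_2^nw_2),
\]
where $Z_l=0$ for $l<0$.
\end{lemma}

\begin{proof}
We may assume that $f$ has integer coefficients. We use the following standard facts \cite[\S2]{NY05}. Let $\cM_k$ be the smooth moduli space of rank two torsion free sheaves $E$ on $\bP^2$ with $c_2=k$, framed along the line $\ell_\infty$. The torus $\bT=(\bC^*)^4$ acts, with weights $t_1,t_2$ on the coordinates $z_1,z_2$ of $\bC^2$ and with character $w=w_1+w_2$ on the framing. If $\cV$ is the bundle with fibers $H^1(E(-\ell_\infty))$, the tangent bundle has class
\[
T(w,\cV)=w^\vee\cV+\kappa^{-1}\cV^\vee w-\kappa^{-1}P\,\cV^\vee\cV .
\]
Put $U=w-P\cV$. The fixed points are indexed by the pairs $\lambda$, and these classes restrict to $T_\lambda$ and $U_\lambda$.

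There is a projective map from $\cM_k$ to the affine Uhlenbeck space $\cM^0_k$. In terms of ADHM data $(b_1,b_2,\imath,\jmath)$, the functions on $\cM^0_k$ are generated by the traces of nonempty words $b$ in $b_1,b_2$ and by the entries of the matrices $\jmath b\imath$, for all words $b$. If $b$ has bidegree $(i,j)$, their weights are $t_1^it_2^j$ and $t_1^{i+1}t_2^{j+1}w_a/w_{a'}$.

Let $\bT'=\ker\zeta$. Let $F\subset\cM_k$ be its fixed locus, with normal bundle $N$. Put $\cF=f(U)/\Lambda_{-1}N^\vee$, a class in $K_\bT(F)$ localized at the prime $(1-\zeta)$. Then $\kappa^{-k}Z_k(f)$ is the fixed point sum for $\chi(F,\cF)$. If $mn\leq0$, no generator is $\bT'$-invariant. So $F$ lies over the origin and is proper, and the sum is regular along $\zeta=1$.

Let $m,n>0$. The invariant generators are the entries of weight $\zeta$, one for each word of bidegree $(m-1,n-1)$. All other generators vanish on the fixed locus of $\cM^0_k$. By the relation $[b_1,b_2]+\imath\jmath=0$, the invariant ones agree there. Their common value $\varphi$ embeds this fixed locus as a closed subset of $\bC$. Thus $\varphi\colon F\to\bC$ is proper, and it is smooth over $\bC^*$ by equivariance. Write $\varphi_*\cF=c\,[\cO_\bC]$. The fixed point sum is $c/(1-\zeta)$, and base change to $F_1=\varphi^{-1}(1)$ gives
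\begin{equation}\label{eq:c}
c|_{\zeta=1}=\chi_{\bT'}(F_1,\cF).
\end{equation}

It remains to describe $F_1$. On $\bT'$ we have $w_1=t_1^mt_2^nw_2$. Put $w'=(t_1^m+t_2^n)w_2$, and let $\mathcal I$ be the ideal $(z_1^m,z_2^n)$. The Koszul complex on $\bC^2$ is
\[
0\to\cO\otimes w_1\to\cO\otimes w'\to\mathcal I\otimes w_2\to0 .
\]
Since $H^*(\bP^2,\cO(-1))=0$, its class comes from a unique element of $\Ext^1_{\bP^2}(\mathcal I,\cO(-\ell_\infty))$. This element defines a $\bT'$-fixed framed bundle $\cE$, with $c_2=mn$ and $\cE|_{\bC^2}=\cO\otimes w'$. The fiber of $\cV$ at $\cE$ is $\cV_0=H^0(\cO/\mathcal I)\,w_2$, and $w-P\cV_0=w'$.

For $k\geq mn$, the point $(\cE,(k-mn)[0])$ of $\cM^0_k$ is fixed and is not the origin. After rescaling the framing, it is the unique fixed point with $\varphi=1$. For $k<mn$, the embedding $\cM^0_k\subset\cM^0_{mn}$ which adds points at the origin therefore shows that $F_1$ is empty.

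Assume $k\geq mn$. Then $F_1$ consists of the invariant subsheaves of $\cE$ with quotient of length $k-mn$ at the origin. So it is the reduced fixed locus of the punctual Quot scheme of $\cO\otimes w'$. By the case $(m,-n)$ treated above, this is also the fixed locus of $\cM_{k-mn}$ with framing $w'$. If $\cV'$ is the tautological bundle of that space, then $\cV=\cV_0+\cV'$ on $F_1$. Hence the two classes $U$ agree, and
\[
T(w,\cV)=T(w',\cV')+T_0,\qquad T_0=T(w,\cV_0)=\frac{(t_1^m-t_1^{-m})(t_2^n-t_2^{-n})}P .
\]
The character $T_0^\vee$ is the sum of the $t_1^it_2^j$ with $-m<i\leq m$ and $-n<j\leq n$. So the two normal bundles differ by $T_0-1$, and $\kappa^{mn}\Exp(T_0^\vee-1)=R_{m,n}$. The lemma follows from \eqref{eq:c}.
\end{proof}

A dagger denotes the substitution $t_1^{1/2}\mapsto t_1^{-1/2}$.

\begin{proposition}\label{prop:orth}
For tautological polynomials $f$ and $g$ we have $\bigl[\langle f\rangle\langle g\rangle^\dagger\bigr]_1=0$.
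\end{proposition}

\begin{proof}
The sum of $(1+\kappa)/P$ and its dagger is $1$. So the two prefactors multiply to $1-Q^2$, and we must show that
\[
\omega=(Q^{-1}-Q)\,Z(f;Q)\,Z(g;Q)^\dagger\,\frac{dQ}Q
\]
has no residue at $Q=0$. The coefficient of each power of $z$ is a rational form, invariant under $Q\mapsto Q^{-1}$. Its residues at $0$ and $\infty$ are equal, so it suffices to show that the other residues add up to zero.

Put $Q_{m,n}=\varepsilon\,t_1^{m/2}t_2^{n/2}$ with $\varepsilon=\pm1$. By Lemma~\ref{lem:res}, the poles of $Z(f;Q)$ in $\bC^*$ are simple and lie at the points $Q_{m,n}^{\pm1}$ with $m,n>0$. Those of $Z(g;Q)^\dagger$ lie at the points $Q_{-m,n}^{\pm1}$. Fix $\varepsilon,m,n$. By the same lemma, the residues of $\omega$ at $Q_{m,n}$ and $Q_{-m,n}$ are
\[
\tfrac\varepsilon2\,z^{mn}\,Z(f;Q)\big|_{Q_{-m,n}}\,Z(g;Q)^\dagger\big|_{Q_{m,n}}
\]
times $\{t_1^mt_2^n\}R_{m,n}(t_1,t_2)$ and $\{t_1^{-m}t_2^n\}R_{m,n}(t_1^{-1},t_2)$, respectively. The quotient of these two factors is
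\[
\prod_{|j|<n}\frac{\{t_1^{-m}t_2^{-j}\}}{\{t_1^mt_2^j\}}=(-1)^{2n-1}=-1 .
\]
So the two residues cancel. The residues at the inverse points cancel by symmetry.
\end{proof}

\subsection{Degrees}

We use plethystic notation for symmetric functions over $\bF$.

\begin{lemma}\label{lem:poly}
Let $g$ and $g'$ be symmetric functions of degrees at most $i$ and $j$. Then
\[
\Exp(-\sigma/P)\sum_\nu\sigma^{|\nu|}\,g[B_\nu]\,g'[B_\nu^\vee]\,\Exp(N_{\nu,\nu}^\vee)
\]
is a polynomial in $\sigma$ of degree at most $i+j$.
\end{lemma}

\begin{proof}
Let $\tilde H_\nu$ be the modified Macdonald polynomial with parameters $t_1,t_2$, and let $\tilde H_\nu^\vee$ be the one with inverted parameters. The Cauchy identity is
\[
\sum_\nu\sigma^{|\nu|}\,\tilde H_\nu[1+\mathbf x]\,\tilde H^\vee_\nu[1+\mathbf x']\,\Exp(N^\vee_{\nu,\nu})=\Exp\bigl(\sigma(1+\mathbf x)(1+\mathbf x')/P\bigr).
\]
Garsia, Haiman and Tesler \cite[Theorem~I.1]{GHT99} proved that, for every symmetric function $h$,
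\[
\bigl\langle h,\tilde H_\nu[1+\mathbf x]\bigr\rangle_*=\bigl(\nabla^{-1}h[\mathbf x-\epsilon]\bigr)[PB_\nu-1].
\]
Here $\langle\,,\rangle_*$ is a graded scalar product, $\nabla$ is an invertible operator which preserves degrees, and $\epsilon$ is the alphabet with $p_r[\epsilon]=(-1)^r$. The operations on the right are bijections of the space of symmetric functions of degree at most $i$. Hence $g[B_\nu]$ is obtained from $\tilde H_\nu[1+\mathbf x]$ by a linear functional which is independent of $\nu$ and vanishes in degrees above $i$. The same holds for $g'[B_\nu^\vee]$ and $\tilde H^\vee_\nu[1+\mathbf x']$, with $j$ in place of $i$.

Apply the two functionals to the Cauchy identity divided by $\Exp(\sigma/P)$. Its right side is $\Exp(\sigma(\mathbf x+\mathbf x'+\mathbf x\mathbf x')/P)$, in which the exponent of $\sigma$ is at most the total degree in $\mathbf x$ and $\mathbf x'$.
\end{proof}

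\begin{lemma}\label{lem:degree}
The series $\cG$ has no terms of negative degree.
\end{lemma}

\begin{proof}
Fix $\lambda$ and put $k_a=|\lambda^a|$. With $\xi=\mu/Q$, we claim that all terms of
\begin{equation}\label{eq:tail}
\Exp\bigl(-\kappa^{1/2}(1+s)\xi/P\bigr)\,\Gamma(\mu U_\lambda,s)
\end{equation}
have degree at least $-k_2$. Put $a_1=\kappa^{1/2}\mu Q$ and $a_2=\kappa^{1/2}\mu/Q$, of degrees $1$ and $-1$. The character $N=N_{\nu,\lambda^2}$ is a sum of $|\nu|+k_2$ monomials, and $\det N=\kappa^{-|\nu|}\det B_{\lambda^2}/\det B_\nu$. Therefore
\[
\Exp(a_2I_{\lambda^2}I_\nu^\vee/P)=\Exp(a_2/P)\,(-a_2)^{|\nu|+k_2}\det N\,\Exp(-N^\vee/a_2),
\]
and \eqref{eq:tail} equals
\[
(-a_2)^{k_2}\det B_{\lambda^2}\,\Exp(-sa_2/P)\sum_\nu(sa_2)^{|\nu|}\Exp(N_{\nu,\nu}^\vee)\Exp(-N^\vee/a_2)\Exp(a_1I_{\lambda^1}I^\vee_\nu/P).
\]
The coefficient of $a_2^{-i}$ in $\Exp(-N^\vee/a_2)$ is a symmetric function of $B_\nu$ of degree at most $i$. The coefficient of $a_1^j$ in the last factor is a symmetric function of $B_\nu^\vee$ of degree at most $j$. By Lemma~\ref{lem:poly}, \eqref{eq:tail} is a combination of monomials $a_2^{k_2-i}a_1^j(sa_2)^l$ with $l\leq i+j$. This proves the claim.

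Inverting $t_1,t_2$ and exchanging $\lambda^1,\lambda^2$ gives the bound $-k_1$ for $\bar\Gamma(\mu U_\lambda^\vee,s)$; note that $\kappa^{1/2}/P$ is unchanged by the inversion. The four factors in \eqref{eq:G}, divided by $\Pi$, thus contribute degree at least $-2k_1-2k_2$. The factor $\Exp(T_\lambda^\vee)$ is divisible by $Q^{2k_1+2k_2}$.
\end{proof}

\subsection{Identification of the Dual Series}

Put $x=2-y-y^{-1}$. The next lemma is a known case of geometric engineering (cf.~\cite{IKP06}). We include the computation to fix the normalization.

\begin{lemma}\label{lem:vertex}
Let $L_0^\flat$ be formed for the blow-up of $\bP^1\times\bP^1$ at one point, with exceptional line $e$. Put $Q^2=v^{h_1}$, $zQ^2=v^{h_2}$ and $\xi=\mu/Q=v^{-e}$. Then, at $t_1^{-1}=t_2=y$,
\[
\bigl\langle\Exp(\mu U/P)\bigr\rangle=L_0^\flat\,C(\xi).
\]
\end{lemma}

\begin{proof}
Here $P=x$. Put $a_\nu=I_\nu/(y^{1/2}-y^{-1/2})$ and $\theta_\nu=(-1)^{|\nu|}\det B_\nu$. The series $L_0$ is the partition function of the local surface. For a toric del Pezzo surface with cycle of boundary curves $C_i$, the vertex formula \cite{Zh03,LLZ07} states that
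\[
L_0=\sum_{(\nu_i)}\prod_i\cW_{\nu_i,\nu_{i+1}}\,\theta_{\nu_i}^{C_i^2}\,v^{|\nu_i|C_i},
\]
where, in terms of Schur functions,
\[
\cW_{\nu,\nu'}=s_\nu[a_\varnothing]\,s_{\nu'}[a_\nu]=\theta_\nu\theta_{\nu'}\sum_\eta s_{\nu/\eta}[-a_\varnothing]\,s_{\nu'/\eta}[-a_\varnothing].
\]
The hook formula gives $s_\nu[a_\varnothing]^2=\theta_\nu\Exp(N^\vee_{\nu,\nu})$.

Our cycle is $h_2,\ h_1,\ h_2-e,\ e,\ h_1-e$, with self-intersections $0,0,-1,-1,-1$. Put $\lambda^1$ on $h_2$ and the transpose of $\lambda^2$ on $h_2-e$, and abbreviate the index $\lambda^a$ to $a$. By the Cauchy identities, the sum over the partition on $h_1$ gives $\Exp(-Q^2I_1I_2^\vee/x)$. The sums over those on $e$ and $h_1-e$ give $\Exp((\xi^{-1}I_2^\vee+Q^2\xi I_1-Q^2I_1I_2^\vee)/x)$. Hence, with $k=k_1+k_2$,
\[
L_0=\sum_\lambda(zQ^2)^k\,\theta_1\,\xi^{k_2}\Exp\Bigl(N_{1,1}^\vee+N^\vee_{2,2}+\frac{\xi^{-1}I_2^\vee+Q^2\xi I_1-2Q^2I_1I_2^\vee}x\Bigr).
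\]
Now $T_\lambda^\vee=N_{1,1}^\vee+N_{2,2}^\vee+Q^2N_{2,1}+Q^{-2}N_{2,1}^\vee$. The lemma follows from the two identities
\begin{gather*}
\xi^{k_2}\Exp(\xi^{-1}I_2^\vee/x)\,C(\xi)=\theta_2^{-1}\Exp(\xi I_2/x)\,C(\xi^{-1}),\\
\Exp(Q^{-2}N_{2,1}^\vee)=Q^{2k}\theta_1\theta_2^{-1}\Exp(Q^2N_{2,1}).
\end{gather*}
The first is read as an identity of polynomials in $\xi$, after dividing by $C(\xi)C(\xi^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $O\subset\bF$ be the local ring of the divisor $t_1^{1/2}=t_2^{1/2}$. Write
\[
\bigl\langle\Exp(\kappa^{1/2}\mu U/P)\bigr\rangle^\dagger=\sum_{\rho\geq0}(\mu/Q)^\rho\,\Omega_\rho .
\]
On that divisor the weights of $N_{\nu,\nu}^\dagger$ become $y^{\pm h}$, where $h$ runs over the hook lengths of $\nu$. So $\Omega_\rho\in O[[Q^2,zQ^2]]$. Its constant term is a unit of $O$, since it specializes to the coefficient of $\xi^\rho$ in $C(\xi)$, whose expansion in $u$ begins with $u^{-2\rho}/\rho!$. The series $\Pi$ also has coefficients in $O$. It specializes to $\prod_{i=1}^nC(\xi_i)^{-1}$, where $\xi_{c+4}=s_c\xi_c$.

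Consider the following conditions on a power series $G$ in $Q^2,zQ^2,\xi_c,s_c$:
\begin{equation}\label{eq:char}
G=1+(\text{terms of positive degree}),\qquad[G\,\Pi\,\Omega_\rho]_{\rho+1}=0\quad(\rho\geq0).
\end{equation}
Take the terms of total order $l$ in these variables in the $\rho$-th equation. They express the terms of $G$ of order $l$ and degree $\rho+1$, multiplied by the constant term of $\Omega_\rho$, through terms of $G$ of order less than $l$. So \eqref{eq:char} has a unique solution over $\bF$. This solution has coefficients in $O$, and it specializes to the unique solution of the specialized conditions.

By Lemma~\ref{lem:degree} and Proposition~\ref{prop:orth}, $\cG/[\cG]_0$ satisfies \eqref{eq:char}.

On the other hand, let $W'_\sigma$ be the series of $S'=\bP^1\times\bP^1$. By Lemma~\ref{lem:vertex} and Proposition~\ref{prop:flop}(2), the specialization of $\Omega_\rho$ is a combination of the $W'_\sigma$ with coefficients of degree $\rho-\sigma$. Proposition~\ref{prop:flop}(3), applied to $S\to S'$, shows that $D^\flat=D_S\prod_iC(v^{e_i})$ satisfies the specialized conditions. The theorem follows by uniqueness.
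\end{proof}

\begin{example}\label{ex:P3}
For $S=\bP^1\times\bP^1$ we have $[\cG]_0=1$, and the theorem gives
\[
D_S=\Exp\Bigl(\frac{y+y^{-1}}x\,v^{h_1}\Bigr)\Bigl(1+\frac{(y+y^{-1})\,v^{h_2}}{x\,(1-y^2v^{h_1})(1-y^{-2}v^{h_1})}+O(v^{2h_2})\Bigr).
\]
Also $L_2=1+(2-2/x)(v^{h_1}+v^{h_2})+\cdots$. For lines in $\bP^3$ through two points, Theorem~\ref{thm:main} gives the normalized value
\[
2\Bigl(2-\frac2x\Bigr)+\frac{(y+y^{-1})^2}x=x=\bigl(2\sin\tfrac u2\bigr)^2 .
\]
This is the known contribution of one line in all genera.
\end{example}

\begin{example}
For $2\leq d\leq7$ the effective classes of degree one are the lines $e$, and $D_e=-1/x$. If $\Z(Y\mid A)$ is divided by the exceptional contribution $L_0$, the series $D_S^\alpha$ in Theorem~\ref{thm:main} is replaced by $D_S^\alpha L_0$. Its coefficients in degree one add up to
\[
\sum_e\frac{1-y^{\alpha\cdot e}}x=\#\{e:\alpha\cdot e=1\}=12,\ 6,\ 4,\ 3,\ 2,\ 3,\ 1
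\]
for $d=2,3,4,5,6\I,6\II,7$. These are the numbers of lines through a general point of $X_d$. For $d\neq7$ they are also the constants $\lambda_d$ in the Picard--Fuchs equations of \cite{LWWa}.
\end{example}

\begin{remark}\label{rmk:dilaton}
Theorem~\ref{thm:main} fails for positive descendents of the identity. Insert $\tau_1(1)$ in Example~\ref{ex:P3}. By the dilaton equation this applies $u\,\partial_u+2$ to each GW partition function. The formula would then force $(y+y^{-1})^2/x$ to be independent of $u$.
\end{remark}

\end{document}
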